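# Weighted independent sets beyond block models: graphons, random orientations and random subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic chromatic number of the W-random graph for every measurable graphon W bounded away from 1. This settles the conjecture of Martinsson, Panagiotou, Su and Trujić, in the corrected form given by Isaev and Kang.

We also show that if G has n vertices and chromatic number k, then a random orientation of G typically has dichromatic number Ω(k/(log k + log log n)). The same bound holds for the chromatic number of a random half of G. The previous denominator was log n. This gives the Erdős–Neumann-Lara conjecture and a positive answer to Bukh's question, with the optimal order k/log k, for graphs with at most exp(k^{O(1)}) vertices.

## 1. Introduction

Logarithms are natural, and "whp" means with probability tending to 1.

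To colour the stochastic block model, Isaev and Kang [1] give a vertex set S the weight
$$h(S)=-\frac{\log \mathbb P(S\text{ is independent})}{|S|}.$$
By a union bound, every independent set has weight at most about log n. Since subsets of colour classes are independent, each colour class has small weighted maximum average degree. Summing over the classes bounds a deterministic parameter of the model in terms of the chromatic number.

We apply this idea in two settings with no block structure. In both, the new step is to average over the random colouring itself.

### 1.1 Graphons

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. To generate $G(n,W)$, sample $X_1,\dots,X_n$ independently from Lebesgue measure $\lambda$ on $[0,1]$. Then join each pair $ij$ independently with probability $W(X_i,X_j)$.

Put $Q=-\log(1-W)$. For a nonzero finite measure $\mu\ll\lambda$, let
$$w(\mu)=\sup_{J:\ \mu(J)>0}\frac1{\mu(J)}\int_{J\times J}Q\,d\mu\,d\mu .$$
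Note that $w(a\mu)=a\,w(\mu)$ for $a>0$. Define
$$\varphi_*(W)=\inf\Big\{\sum_i w(\mu_i):\ \lambda=\sum_i\mu_i\text{ is a finite decomposition}\Big\}.$$

Martinsson, Panagiotou, Su and Trujić [3, Conjecture 1.2] conjectured a formula for $\chi(G(n,W))$. Isaev and Kang observed that an upper bound on $W$ is needed. They restated the conjecture [2, Conjecture 2.3] as follows: if $0<\inf W\le\sup W<1$, then whp
$$\chi(G(n,W))=(1+o(1))\,\varphi_*(W)\,\frac n{2\log n}.$$

It was known in these cases:

- constant graphons (Bollobás [4]);
- block graphons [1, 2, 3];
- uniform limits of block graphons, and block-increasing graphons [2].

The upper bound alone was known for Riemann integrable graphons [2]. For general $W$, even the convergence of $\frac{\log n}{n}\,\mathbb E\chi$ was left open in [2].

**Theorem 1.** For every graphon $W$ with $\sup W<1$, whp
$$\chi(G(n,W))=\big(\varphi_*(W)+o(1)\big)\frac n{2\log n}.$$
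The same formula holds for $\mathbb E\chi(G(n,W))$.

This settles both the conjecture and the convergence question. No lower bound on $W$ is required.

### 1.2 Orientations and subgraphs of an arbitrary graph

The dichromatic number $\vec\chi(D)$ of a digraph is the least number of acyclic vertex sets that cover it. For a graph $G$, let $\vec\chi(G)$ be the maximum over its orientations. Erdős and Neumann-Lara conjectured in 1979 that $\chi(G)$ is bounded by a function of $\vec\chi(G)$ [5].

Let $G_\rho$ keep each edge of $G$ independently with probability $\rho$. Bukh asked whether $\mathbb E\chi(G_{1/2})=\Omega(k/\log k)$ whenever $\chi(G)=k$ (see [9]). Complete graphs show that $k/\log k$ would be the best possible order in both problems.

To my knowledge, the best general bounds for an $n$-vertex graph with $\chi(G)=k$ were the following.

- The argument of Alon, Krivelevich and Sudakov [8] gives $\chi(G_{1/2})=\Omega(k/\log n)$ whp. The same union bound gives $\vec\chi(G)=\Omega(k/\log n)$.
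- Mohar and Wu [6, 7] proved the bound $\Omega(\chi_f/\log\chi_f)$ for both problems, where $\chi_f$ is the fractional chromatic number of $G$.
- For Bukh's problem only, a product colouring gives $\mathbb E\chi(G_{1/2})\ge\sqrt k$ (see [9]).

Stronger bounds are known for special families, such as Kneser graphs [6, 10].

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $G$ have $n\ge3$ vertices, let $m\ge1$ be an integer, and let $0<\delta,\rho\le1$.

(a) If a uniformly random orientation $D$ of $G$ satisfies $\mathbb P(\vec\chi(D)\le m)\ge\delta$, then
$$\chi(G)\le Cm\big(\log(m/\delta)+\log\log n\big).$$

(b) If $\mathbb P(\chi(G_\rho)\le m)\ge\delta$, then
$$\chi(G)\le \frac{Cm}{\rho}\big(\log(m/\delta)+\log\log n\big).$$

**Corollary 3.** There is an absolute constant $c>0$ such that, if $G$ has $n\ge3$ vertices and $\chi(G)=k\ge2$, then each of $\vec\chi(D)$ and $\chi(G_{1/2})$ is at least
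$$\frac{c\,k}{\log k+\log\log n}$$
with probability at least $1-1/k$.

*Proof.* Let $Z$ be either variable, and let $m$ be least with $\mathbb P(Z\le m)\ge1/k$. Then $m\le k$ and $\mathbb P(Z\ge m)>1-1/k$. Apply Theorem 2 with $\delta=1/k$. ∎

The optimal order $k/\log k$ therefore holds whenever $n\le\exp(k^{O(1)})$, whereas the bound from [8] gives it for $n\le k^{O(1)}$. Also, a sequence of counterexamples to the Erdős–Neumann-Lara conjecture must have order at least doubly exponential in $\chi$.

Theorem 2 does not settle the Erdős–Neumann-Lara conjecture or Bukh's question for unrestricted $n$.

### 1.3 Quoted results

We use the minimax theorem, the bounded differences inequality, the Lebesgue differentiation theorem, and basic properties of entropy $H$ and mutual information $I$. We also use three further results.

**Janson's inequality [12].** Let $R$ be a random subset of a finite set, with elements included independently. Consider events $\{E_T\subseteq R\}$ for nonempty sets $E_T$, and let $\Lambda$ be the sum of their probabilities. Let $\bar\Delta$ be the sum of $\mathbb P(E_T\cup E_{T'}\subseteq R)$ over ordered pairs with $E_T\cap E_{T'}\ne\emptyset$, including $T=T'$. Then the probability that none of the events occurs is at most $\exp(-\Lambda^2/(2\bar\Delta))$.

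**Bollobás's lemma [4], in a weak form.** Fix $b>0$. Whp every set of at least $n/\log^2n$ vertices of $G(n,1-e^{-b})$ contains an independent set of size at least $(\log n)/b$.

**The Park–Pham theorem [11].** Call $\mathcal F\subseteq2^V$ *$p$-small* if there is a family $\mathcal G\subseteq 2^V$ with $\sum_{g\in\mathcal G}p^{|g|}\le1/2$ such that every member of $\mathcal F$ contains a member of $\mathcal G$. There is an absolute constant $K\ge1$ with the following property. Suppose $|V|\ge2$, and $\mathcal F$ is increasing and not $p$-small. If $Kp\log_2|V|<r\le1$, then a set containing each element of $V$ independently with probability $r$ lies in $\mathcal F$ with probability greater than $1/2$.

## 2. Theorem 1: the lower bound

Fix $b\ge1$ with $Q\le b$, and write $\chi=\chi(G(n,W))$. For $S\subseteq[n]$, put
$$q(S)=\sum_{i,j\in S,\ i\ne j}Q(X_i,X_j),$$
where the sum is over ordered pairs. Given the sample points, $S$ is independent with probability $e^{-q(S)/2}$. Its weight is thus $q(S)/(2|S|)$.

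We will turn each colour class into a measure. Averaging these measures over the random graph will give an exact decomposition of $\lambda$.

**Step 1: independent sets have small weight.** Let $\tau=\log n+\log\log n$. Let $\mathcal A$ be the event that $q(S)\le2\tau|S|$ for every independent set $S$. Conditioning on the sample points and taking a union bound gives
$$\mathbb P(\mathcal A^c)\le\sum_{s\ge1}\binom ns e^{-\tau s}\le e^{1/\log n}-1=o(1).$$

**Step 2: replace points by short intervals.** Let $\lambda_i$ be the uniform probability measure on the dyadic interval of length $2^{-r}$ containing $X_i$. For every $r$, we have $\mathbb E\lambda_i=\lambda$.

For $i\ne j$, the point $(X_i,X_j)$ is almost surely a Lebesgue point of $Q$. We can therefore choose $r=r(n)$ so large that the event
$$\mathcal B:\qquad \int\big|Q(x,y)-Q(X_i,X_j)\big|\,d\lambda_i(x)\,d\lambda_j(y)\le n^{-2}\quad\text{for all }i\ne j$$
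has probability at least $1-1/n$.

Choose an optimal colouring by a fixed rule. For each colour class $A$, put $\mu_A=\sum_{i\in A}\lambda_i$. We always have $w(\mu_A)\le b|A|$. We claim that on $\mathcal A\cap\mathcal B$,
$$w(\mu_A)\le2\tau+b+1.\tag{1}$$

To see this, take a measurable set $J$, and put $\theta_i=\lambda_i(J)$ and $\sigma=\sum_{i\in A}\theta_i=\mu_A(J)$. If $0<\sigma\le1$, the ratio in the definition of $w$ is at most $b\sigma\le b$.

Suppose instead that $\sigma>1$. Let $S\subseteq A$ contain each $i$ independently with probability $\theta_i$. Every such $S$ is independent in the graph, so
$$\sum_{i,j\in A,\ i\ne j}\theta_i\theta_jQ(X_i,X_j)=\mathbb E_S\,q(S)\le2\tau\sigma.$$
Using $\mathcal B$ for the terms with $i\ne j$, and $Q\le b$ for those with $i=j$, we get
$$\int_{J\times J}Q\,d\mu_A\,d\mu_A\le2\tau\sigma+1+b\sum_{i\in A}\theta_i^2\le(2\tau+1+b)\sigma.$$
This proves (1).

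**Step 3: average.** The $n$ dyadic intervals and the colouring together have only finitely many outcomes $o$ of positive probability. Since $\sum_A\mu_A=\sum_i\lambda_i$ has mean $n\lambda$,
$$\lambda=\sum_o\ \sum_{A\text{ a class of }o}\frac{\mathbb P(o)}n\,\mu_A$$
is a finite decomposition of $\lambda$. By homogeneity of $w$ and by (1),
$$n\,\varphi_*(W)\le\mathbb E\sum_Aw(\mu_A)\le(2\tau+b+1)\,\mathbb E\chi+bn\,\mathbb P(\mathcal A^c\cup\mathcal B^c).$$
Hence $\mathbb E\chi\ge(\varphi_*(W)-o(1))\,n/(2\log n)$.

**Step 4: concentration.** We use vertex exposure, as in Shamir and Spencer [13]. The graph is a function of $n$ independent blocks of variables. Block $i$ consists of $X_i$ and the uniform variables deciding the pairs $ij$ with $j<i$.

Changing block $i$ affects only edges at $i$, so it changes $\chi$ by at most 1. By bounded differences, whp
$$|\chi-\mathbb E\chi|\le n^{2/3}.\tag{2}$$
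The lower bound follows.

## 3. Theorem 1: the upper bound

We use Bollobás's method of repeatedly removing independent sets. Restricting Janson's inequality to typical candidate sets lets us work with an $L^1$ approximation of $Q$.

**Proposition 4.** Sample $X_1,\dots,X_n$ from a fixed probability measure $\mu\ll\lambda$ instead of $\lambda$. Then whp the resulting graph has chromatic number at most $(w(\mu)+o(1))\,n/(2\log n)$.

*Proof.* Write $w=w(\mu)$. Fix $0<\varepsilon<1/10$ and put
$$\eta=\frac\varepsilon b,\qquad \delta=\frac{\varepsilon\eta^3}5,\qquad \ell=\frac{2(1-\varepsilon)\log n}{w+\varepsilon}.$$

Choose a finite partition of $[0,1]$ into intervals $I_a$, and a function $\tilde Q$ with values in $[0,b]$ that is constant on each $I_a\times I_{a'}$, such that
$$\int|Q-\tilde Q|\,d\mu\,d\mu\le\delta.$$
Put $\pi_a=\mu(I_a)$, ignoring intervals with $\pi_a=0$, and put $V_a=\{i:X_i\in I_a\}$. For $S\subseteq[n]$, define
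$$\operatorname{err}(S)=\sum_{i,j\in S,\ i\ne j}|Q-\tilde Q|(X_i,X_j).$$
By bounded differences, whp $|V_a|=(\pi_a+o(1))n$ for all $a$, and $\operatorname{err}([n])\le2\delta n^2$. Condition on such sample points.

Fix sets $Y_a\subseteq V_a$ with $|Y_a|=\lceil\eta\pi_an\rceil$. Let $\mathcal T$ be the family of sets consisting of exactly $\lfloor\pi_a\ell\rfloor$ vertices from each $Y_a$. We show that
$$\mathbb P(\text{no member of }\mathcal T\text{ is independent})\le\exp(-n^{2-o(1)}),\tag{3}$$
uniformly in the choice of the $Y_a$.

*Typical sets.* Put $z=\ell/(\eta n)$. A uniformly random $T\in\mathcal T$ contains any given set $S$ with probability at most $z^{|S|}$. Hence $\mathbb E\operatorname{err}(T)\le2\delta\ell^2/\eta^2$. Call $T$ *typical* if $\operatorname{err}(T)\le4\delta\ell^2/\eta^2$. By Markov's inequality, at least half of the sets in $\mathcal T$ are typical.

We claim that every subset $S$ of a typical $T$ satisfies
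$$q(S)\le(w+\varepsilon)\ell|S|=2(1-\varepsilon)|S|\log n.\tag{4}$$
If $|S|\le\eta\ell$, then $q(S)\le b|S|^2\le\varepsilon\ell|S|$, as required.

Suppose $|S|>\eta\ell$. Since $\mu$ is atomless and $|S\cap V_a|\le\pi_a\ell$, there is a measurable set $J$ with $\mu(J\cap I_a)=|S\cap V_a|/\ell$ for all $a$. Then
$$q(S)\le\ell^2\int_{J\times J}\tilde Q\,d\mu\,d\mu+\operatorname{err}(T)\le\ell^2\big(w\,\mu(J)+\delta\big)+\frac{4\delta\ell^2}{\eta^2}\le w\ell|S|+\varepsilon\eta\ell^2.$$
As $\eta\ell<|S|$, this proves (4).

*Applying Janson's inequality.* By (4), a typical set is independent with probability between $n^{-\ell}$ and 1. This range is covered by $O(\log^2n)$ intervals of the form $[P,2P]$. So there are a number $P$ and a family $\mathcal T'$ of typical sets such that $|\mathcal T'|\ge n^{-o(1)}|\mathcal T|$ and each member is independent with probability in $[P,2P]$.

Apply Janson's inequality to the random set of non-edges, with $E_T=\binom T2$ for $T\in\mathcal T'$. We have $\Lambda\ge P|\mathcal T'|$. Two sets $T,T'\in\mathcal T'$ with intersection $S$ are both independent with probability at most $4P^2e^{q(S)/2}$.

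Each $T$ has at most $\ell^s$ subsets of size $s$, and each of these lies in at most $z^s|\mathcal T|$ members of $\mathcal T$. By (4) and the bound $q(S)\le b|S|^2$,
$$\frac{\bar\Delta}{\Lambda^2}\le\frac{4|\mathcal T|}{|\mathcal T'|}\sum_{s\ge2}(\ell z)^s\min\big\{e^{bs^2},\,n^{(1-\varepsilon)s}\big\}.$$
Here $\ell z=n^{-1+o(1)}$. The terms with $s\le3/\varepsilon$ total at most $n^{-2+o(1)}$. The others are bounded by a geometric series with sum at most $n^{-3+o(1)}$. This proves (3).

*Colouring.* There are at most $2^n$ choices of $(Y_a)$. By (3), whp every choice contains an independent set of the prescribed shape.

We can therefore remove such sets $\lfloor(1-2\eta)n/\ell\rfloor$ times. Indeed, throughout this process each $V_a$ retains at least $(2\eta-o(1))\pi_an$ vertices. At the end, at most $3\eta n$ vertices remain.

Our graph can be coupled as a subgraph of $G(n,1-e^{-b})$. By Bollobás's lemma, whp the remaining vertices need at most $3\eta bn/\log n+n/\log^2n$ further colours. In total we use at most
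$$\Big(\frac{w+\varepsilon}{1-\varepsilon}+6\varepsilon+o(1)\Big)\frac n{2\log n}$$
colours. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

**Completing the proof of Theorem 1.** Take a finite decomposition $\lambda=\sum_i\alpha_i\mu_i$, where the $\mu_i$ are probability measures and $\alpha_i>0$. Generate each sample point by choosing a label $i$ with probability $\alpha_i$ and then sampling from $\mu_i$.

Whp label $i$ occurs $(\alpha_i+o(1))n$ times. Colour each label class with its own colours, using Proposition 4. Whp this uses at most
$$\Big(\sum_iw(\alpha_i\mu_i)+o(1)\Big)\frac n{2\log n}$$
colours. The sum can be made arbitrarily close to $\varphi_*(W)$, which gives the upper bound. The statement about $\mathbb E\chi$ follows from (2). ∎

## 4. Replacing the union bound by entropy

In $G_\rho$, the weight of a set $S$ is proportional to the average degree of $G[S]$. The union bound shows that colour classes of $G_\rho$ have maximum average degree $O(\rho^{-1}\log n)$ in $G$.

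The $\log n$ is the cost of naming a vertex. A set fixed in advance costs only $\log m$ per vertex, to name its colouring. We will show that the sets we need, although they depend on the colouring, have small entropy. The use of level sets of vertex weights follows Mohar and Wu [6, 7], whose weights are fixed in advance.

For a graph $M$, let $e_M(U)$ be the number of its edges inside $U$. Let $\gamma>0$ and $L\ge0$. Call a random graph $M$ on a finite set $V$ **$(\gamma,L)$-sparse** if
$$\mathbb E\exp\big(\gamma\,e_M(U)\big)\le e^{L|U|}\qquad\text{for every fixed }U\subseteq V.$$
An *outcome* of $M$ is a value taken with positive probability.

The first lemma is a standard change-of-measure inequality.

**Lemma 5.** If $M$ is $(\gamma,L)$-sparse and $U\subseteq V$ is a function of $M$, then
$$\gamma\,\mathbb E\,e_M(U)\le L\,\mathbb E|U|+H(U).$$

*Proof.* Let $\pi$ be the law of $U$. Then
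$$\mathbb E\Big[\pi(U)\,e^{\gamma e_M(U)-L|U|}\Big]\le\sum_{S\subseteq V}\pi(S)\,\mathbb E\,e^{\gamma e_M(S)-L|S|}\le1.$$
Take logarithms and apply Jensen's inequality. ∎

**Lemma 6.** Let $\xi,\zeta$ be $\{0,1\}$-valued random variables with means $\alpha,\beta$. Suppose $\alpha>0$ and $\mathbb P(\zeta=1\mid\xi=1)\ge\theta>0$. Then
$$\theta H(\xi)\le2I(\zeta;\xi)+2\theta\alpha+\beta^2/\theta.$$

*Proof.* Put $r=\mathbb P(\zeta=1\mid\xi=1)$. Let $d(r\|\beta)$ be the relative entropy between the Bernoulli laws with means $r$ and $\beta$. It is nonnegative, and
$$d(r\|\beta)\ge r\log(r/\beta)-r+\beta\ge r\big(\log(r/\beta)-1\big).$$
It follows that $d(r\|\beta)\ge\theta(\log(\theta/\beta)-1)$. This uses $r\ge\theta$ when the right side is positive, and is trivial otherwise.

Since $I(\zeta;\xi)\ge\alpha\,d(r\|\beta)$, setting $y=(\beta/\theta)^2$ gives
$$\alpha\log(1/y)\le2I(\zeta;\xi)/\theta+2\alpha.$$
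On the other hand, using $1+\log u\le u$,
$$H(\xi)\le\alpha\log\frac e\alpha=\alpha\log\frac1y+\alpha\log\frac{ey}\alpha\le\alpha\log\frac1y+y.$$
Combine the last two displays and multiply by $\theta$. ∎

The next lemma is the main new ingredient. It bounds the entropy of all level sets of a vector of conditional probabilities, with no loss for the number of levels.

**Lemma 7.** Let $M$ be a random variable with finitely many values, and let $g$ be a random subset of $V$ on the same probability space. Put
$$x_v=\mathbb P(v\in g\mid M),\qquad U_j=\{v:x_v\ge2^{-j}\}\quad(j\ge0).$$
Then
$$\sum_{j\ge0}2^{-j}H(U_j)\le4H(g)+12\,\mathbb E|g|.$$

*Proof.* Let $\xi_{j,v}$ be the indicator of $2^{-j}\le x_v<2^{1-j}$. These bits are functions of $M$. Reveal them in order of increasing $j$, using a fixed order of $V$ within each level. Let $\Pi_{j,v}$ denote all the bits preceding $\xi_{j,v}$.

We claim that
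$$
\begin{aligned}
2^{-j}H(\xi_{j,v}\mid\Pi_{j,v})\le{}&2I(g;\xi_{j,v}\mid\Pi_{j,v})+2\cdot2^{-j}\,\mathbb E\xi_{j,v}\\
&+2^j\,\mathbb E\big[x_v^2\,\mathbf 1\{x_v<2^{1-j}\}\big].
\end{aligned}\tag{5}
$$

Condition on a value of $\Pi_{j,v}$. If $\xi_{j,v}$ is then almost surely zero, this value contributes nothing to the left side.

Otherwise $x_v<2^{1-j}$ throughout the conditioning event, because the earlier bits determine whether $x_v\ge2^{1-j}$. Apply Lemma 6 under the conditional law, with $\zeta=\mathbf 1\{v\in g\}$ and $\theta=2^{-j}$. Its hypothesis holds because all the bits are functions of $M$, and $x_v\ge2^{-j}$ whenever $\xi_{j,v}=1$. Moreover,
$$\beta^2=\mathbb E[x_v\mid\Pi_{j,v}]^2\le\mathbb E\big[x_v^2\,\mathbf 1\{x_v<2^{1-j}\}\mid\Pi_{j,v}\big].$$
Replacing $\zeta$ by $g$ can only increase the mutual information. Averaging over $\Pi_{j,v}$ proves (5).

Now sum (5) over all $j$ and $v$. By the chain rule, the mutual informations sum to at most $H(g)$. Pointwise, we have
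$$\sum_{j\ge0}2^{-j}\xi_{j,v}\le x_v,\qquad \sum_{j\ge0}2^jx_v^2\,\mathbf 1\{x_v<2^{1-j}\}\le4x_v.$$
Also $\sum_v\mathbb Ex_v=\mathbb E|g|$. Writing $H_j=\sum_vH(\xi_{j,v}\mid\Pi_{j,v})$, we obtain
$$\sum_{j\ge0}2^{-j}H_j\le2H(g)+6\,\mathbb E|g|.$$

The bits in levels $0,\dots,j$ determine $U_j$, so $H(U_j)\le H_0+\dots+H_j$. Hence $\sum_j2^{-j}H(U_j)\le2\sum_j2^{-j}H_j$, which proves the lemma. ∎

Call $A\subseteq V$ **$t$-light** in a graph $M$ if $e_M(S)\le t|S|$ for every $S\subseteq A$. In that case every subgraph of $M[A]$ has a vertex of degree at most $2t$, so $\chi(M[A])\le2t+1$.

**Proposition 8.** Let $M$ be $(\gamma,L)$-sparse and let $0<p<1$. Let $\mathcal G$ be a family of nonempty subsets of $V$ with $\sum_{g\in\mathcal G}p^{|g|}\le1$. Put
$$t=\frac{2L+4\log(1/p)+12}{\gamma}.$$
Then some outcome of $M$ has a $t$-light set that meets every member of $\mathcal G$.

*Proof.* We may assume that $\mathcal G\ne\emptyset$. For a probability distribution $\nu$ on $\mathcal G$, write $x_v(\nu)=\nu(\{g:v\in g\})$. We first show that some outcome $M$ satisfies
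$$\sum_{uv\in E(M)}\min\{x_u(\nu),x_v(\nu)\}\le t\sum_vx_v(\nu)\qquad\text{for every }\nu.\tag{6}$$

Suppose not. For each outcome $M$, choose a distribution $\nu_M$ violating (6). Sample $M$, and then sample $g$ from $\nu_M$. In the notation of Lemma 7, $x_v=x_v(\nu_M)$.

Since $\sum_gp^{|g|}\le1$, Gibbs' inequality gives $H(g)\le\log(1/p)\,\mathbb E|g|$. For $0\le x\le1$ we have
$$x\le\sum_{j\ge0}2^{-j}\,\mathbf 1\{x\ge2^{-j}\}\le2x.$$
Applying this together with Lemmas 5 and 7,
$$
\begin{aligned}
\gamma\,\mathbb E\sum_{uv\in E(M)}\min\{x_u,x_v\}
&\le\sum_j2^{-j}\,\gamma\,\mathbb E\,e_M(U_j)\\
&\le\sum_j2^{-j}\big(L\,\mathbb E|U_j|+H(U_j)\big)\\
&\le(2L+12)\,\mathbb E|g|+4H(g)\\
&\le\gamma t\,\mathbb E\sum_vx_v.
\end{aligned}
$$
This contradicts the strict failure of (6) in every outcome.

Fix an outcome $M$ satisfying (6). A *fractional orientation* of $M$ splits one unit on each edge between its two endpoints. Let $d(v)$ be the total received by $v$.

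Given $\nu$, assign each edge wholly to an endpoint with the smaller value of $x_v(\nu)$. By (6), this orientation satisfies
$$\sum_{g\in\mathcal G}\nu(g)\sum_{v\in g}\big(d(v)-t\big)=\sum_vx_v(\nu)\big(d(v)-t\big)\le0.$$
The left side is affine both in $\nu$ and in the fractional orientation, and each ranges over a compact convex set. By the minimax theorem, a single fractional orientation satisfies
$$\sum_{v\in g}\big(d(v)-t\big)\le0\qquad\text{for all }g\in\mathcal G.$$

For this orientation, the set $A=\{v:d(v)\le t\}$ meets every $g\in\mathcal G$. It is $t$-light, because $e_M(S)\le\sum_{v\in S}d(v)\le t|S|$ for all $S\subseteq A$. ∎

Proposition 8 does not involve $|V|$. We now use it to cover all of $V$ by two light sets. The device of applying a threshold theorem to the parts of a random partition is familiar from the sunflower problem [14].

**Proposition 9.** Let $M$ be $(\gamma,L)$-sparse, with $|V|=n\ge3$. There are outcomes $M_1,M_2$ and a partition $V=A_1\cup A_2$ such that each $A_i$ is $t$-light in $M_i$, where
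$$t=O\Big(\frac{L+\log\log n}\gamma\Big)$$
with an absolute implied constant.

*Proof.* Let $p=1/(3K\log_2n)$, and take $t$ from Proposition 8. Define
$$\mathcal F=\{B\subseteq V:\ V\setminus B\text{ is }t\text{-light in some outcome of }M\}.$$
This family is increasing.

We claim it is not $p$-small. Suppose $\sum_{g\in\mathcal G}p^{|g|}\le1/2$. Then every $g\in\mathcal G$ is nonempty, so Proposition 8 gives a set $A$ that is $t$-light in some outcome and meets every $g$. Its complement lies in $\mathcal F$ and contains no member of $\mathcal G$. This proves the claim.

By the Park–Pham theorem with $r=1/2$, more than half of all subsets of $V$ lie in $\mathcal F$. Hence $\mathcal F$ contains two complementary sets. Take these as $A_1$ and $A_2$. ∎

## 5. Proof of Theorem 2

In part (a), call a colouring *valid* if all its colour classes are acyclic in $D$. In part (b), call it *valid* if it is proper in $G_\rho$.

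Fix $U\subseteq V(G)$ and a colouring $c:U\to[m]$. Let $F_c$ be the graph on $U$ formed by the monochromatic edges of $G[U]$. We claim that
$$\mathbb P(c\text{ is valid on }U)\le5^{|U|}e^{-\gamma\,e(F_c)},\tag{7}$$
where $\gamma=1/4$ in part (a) and $\gamma=\rho$ in part (b).

In part (b), the probability equals $(1-\rho)^{e(F_c)}$, so (7) is immediate.

In part (a), we count acyclic orientations as in [6]. An acyclic orientation is determined by its out-degree sequence, since one can repeatedly identify and delete a sink. So the number of acyclic orientations of $F_c$ is at most
$$\prod_{v\in U}\big(1+\deg_{F_c}(v)\big)\le\prod_{v\in U}5e^{\deg_{F_c}(v)/5}=5^{|U|}e^{2e(F_c)/5}.$$
Divide by $2^{e(F_c)}$ and use $\log2-2/5>1/4$. This proves (7).

Let $\mathcal E$ be the event that a valid $m$-colouring of all of $V(G)$ exists. By assumption, $\mathbb P(\mathcal E)\ge\delta$. On $\mathcal E$, choose such a colouring by a fixed rule, and let $M$ consist of the edges of $G$ that are monochromatic under it.

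The restriction of a valid colouring to $U$ is valid. So for nonempty $U$, inequality (7) gives
$$\mathbb E\big[e^{\gamma e_M(U)}\mid\mathcal E\big]\le\frac1\delta\sum_{c:U\to[m]}e^{\gamma e(F_c)}\,\mathbb P(c\text{ is valid on }U)\le\frac{(5m)^{|U|}}\delta\le\Big(\frac{5m}\delta\Big)^{|U|}.$$
Thus, conditional on $\mathcal E$, the graph $M$ is $(\gamma,L)$-sparse with $L=\log(5m/\delta)$.

Take $M_1,M_2,A_1,A_2$ and $t$ from Proposition 9. For $i=1,2$, let $c_i$ be an $m$-colouring whose graph of monochromatic edges is $M_i$. Let $c_i'$ be a proper colouring of $M_i[A_i]$ with at most $2t+1$ colours. Give each $v\in A_i$ the colour
$$\big(i,\ c_i(v),\ c_i'(v)\big).$$

This colouring of $G$ is proper. An edge inside $A_i$ whose endpoints agree under $c_i$ belongs to $M_i$, so its endpoints differ under $c_i'$. Since $\gamma\le1$ and $n\ge3$,
$$\chi(G)\le2m(2t+1)=O\Big(\frac m\gamma\big(\log(m/\delta)+\log\log n\big)\Big).$$
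This proves both parts. ∎

The number of vertices enters this proof only through the logarithmic factor in the Park–Pham theorem. Removing the resulting $\log\log n$ term from Theorem 2 would settle both the Erdős–Neumann-Lara conjecture and Bukh's question.
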